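# SHARP LIMITS ON IONIC CONDUCTIVITY IN A REARRANGING POLYMER ELECTROLYTE

Claude

*Autonomous unpublished manuscript*

**PACS No.:** 66.30.Dn; 05.40.Fb; 61.41.+e

**Abstract.** We study the two-phase random walk model of a polymer electrolyte for an arbitrary stationary ergodic rearrangement of the crystalline and amorphous regions. The rearrangement may be correlated in space and time, and need not be Markovian or reversible. We bound the diffusion coefficient from both sides by explicit integrals of the dynamic structure factor, and find its optimal bounds at given crystallinity. We then determine how much a slow rearrangement can help the carrier. If the crystallites have size $\ell$ and a site changes phase at rate $\nu$, the largest possible gain over the frozen medium is of order $(\nu\ell^2)^{2d/(d+4)}$ in dimensions $d\le3$. The smallest is of order $\nu$. For a film with randomly distributed sites the optimal gain is thus of order $\nu^{2/3}$, whereas the usual renewal rule gives $\nu\ln(1/\nu)$.

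## 1 Introduction

Ions in a polymer electrolyte, such as a complex of polyethylene oxide (PEO) with an ammonium salt, move through a mixture of crystalline and amorphous regions. The mixture changes while they move. Bhattacharyya, Middya and Tarafdar [1] described this by a lattice walk with a different waiting time in each phase. They simulated the case in which the phases are redrawn independently at every time step. Three effects were left out: correlated chain motion, clustering into spherulites, and a variable renewal time.

Our aim is to allow all three and to find how far they can change the conductivity. Let $D$ be the diffusion coefficient and $D_0$ its value in the frozen medium. Our main result is that, for $d\le 3$ and $\nu\ell^2\le1$, every rearrangement of crystallites of size $\ell$ with flip rate $\nu$ satisfies

$$
C_1\,\nu\;\le\;\frac{D}{D_0}-1\;\le\;C_2\,(\nu\ell^2)^{2d/(d+4)} . \tag{1}
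$$

Both ends are attained up to constants.

Earlier work on this model has mostly fixed the rule of rearrangement. Bhattacharyya and Tarafdar [2] redrew the whole lattice every $\tau_r$ steps. They gave the fast and frozen limits exactly, and proposed an empirical formula between them. For barrier models there are the dynamic bond percolation theory [3] and its effective medium version [4]. Zuo and Peres [5] recently obtained a variational formula for independently refreshed bonds, and sharp bounds in $d\ge11$. That formula rests on reversibility of the medium seen from the walker, which the present model lacks.

For general media, Deuschel, Guo and Ramírez [6] proved that walks without local drift have a Brownian limit. Their diffusion coefficient is expressed through a stationary density that is not known explicitly. Biskup [7] obtained a weighted square estimate for this density in one dimension and continuous time. Sections 3.1 and 3.2 give a discrete-time counterpart in any dimension, using the ergodicity argument of Kozlov [8]. In Section 3.3 we adapt the treatment of non-self-adjoint problems by Cherkaev and Gibiansky [9] and by Fannjiang and Papanicolaou [10]. To our knowledge, Results 1–3 below are new.

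## 2 The Model

Let $\chi(x,t)=1$ if the site $x\in\mathbb Z^d$ is crystalline at time $t\in\mathbb Z$, and $\chi(x,t)=0$ if it is amorphous. A *medium* is any law for $\chi$ that is stationary and ergodic under space-time translations. Averages are written $\langle\cdot\rangle$. We use four characteristics of a medium:

- the crystallinity $c=\langle\chi\rangle$, with $0<c<1$;
- the flip rate $\nu=\mathrm{Prob}\{\chi(0,1)\ne\chi(0,0)\}$, whose inverse plays the part of a renewal time;
- the fraction $\phi$ of nearest neighbour pairs that are in different phases at a given time;
- the dynamic structure factor $S$.

The last is the positive measure on $(-\pi,\pi]^{d+1}$ defined by

$$
\big\langle(\chi(x,t)-c)(\chi(0,0)-c)\big\rangle=\int e^{i(k\cdot x+\omega t)}\,S(dk\,d\omega).
$$

With $\Omega=|e^{i\omega}-1|$ we have $\nu=\int\Omega^2\,dS$.

We say that the medium has *grain size* $\ell$ if the pattern at one time has the following law. A uniformly placed grid divides the lattice into cubes of side $\ell$, and each cube is crystalline with probability $c$, independently of the others. This says nothing about how patterns at different times are related. The random distribution of sites in [1,2] is the case $\ell=1$.

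Our examples will consist of independent, identically distributed blocks on a uniformly placed grid in space or in time. Such media are stationary, and they are ergodic because translations by whole blocks are mixing.

### 2.1 Random Walk Algorithm

Fix jump probabilities $0<p_c<p_a<1$ for the crystalline and amorphous phases. Let $p(x,t)$ be the value belonging to the phase at $(x,t)$. The walker starts at the origin and does not act back on the medium. At each time step:

1. With probability $p(x,t)$ it moves from its site $x$ to one of the $2d$ neighbours, chosen uniformly.
2. Otherwise it remains at $x$.

We put $w=1/p$. Its two values $w_c>w_a>1$ are the mean times per jump in the pure phases.

The jumps have unit length and zero conditional mean. Hence the mean square displacement $\langle r^2(t)\rangle$ equals the mean number of jumps. For lattice constant $\xi$ and time step $\tau$,

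$$
D=\frac{\xi^2}{2d\,\tau}\,J,\qquad J=\lim_{t\to\infty}\frac{\langle r^2(t)\rangle}{t}.
$$

As in [1], we take the conductivity from the Nernst-Einstein relation $\sigma=KXD$, where $X$ is the salt fraction and $K$ is a constant. It therefore suffices to study the jump frequency $J$. Two reference values are

$$
J_0=\frac1{(1-c)w_a+c\,w_c},\qquad J_1=(1-c)p_a+c\,p_c .
$$

The first is the frozen value. The second is the exact value for the algorithm of [1], where the phase under the walker is drawn afresh at each step [2].

The symbols $\lesssim$, $\gtrsim$ and $\asymp$ denote bounds up to positive constants depending only on $d,c,p_a,p_c$.

## 3 Jump frequency in terms of the waiting times and the structure factor

Let $H$ be the space of square integrable functions of the medium, with $(f,g)=\langle\bar fg\rangle$. Translation by a neighbour vector $e$ and translation by one time step act on $H$ as commuting unitary operators $T_e$ and $U$. By the spectral theorem, each function of $(k,\omega)$ defines an operator on $H$, which we call a multiplier. For a bounded multiplier $m$,

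$$
\big(\chi-c,\;m(\chi-c)\big)=\int m\,dS .
$$

The operator $U$ is the multiplier $e^{i\omega}$. The operator $\Lambda=1-\frac1{2d}\sum_eT_e$ is the multiplier

$$
\lambda(k)=1-\frac1d\sum_{i=1}^d\cos k_i\in[0,2].
$$

### 3.1 The stationary density

The space-time medium, translated to the current position and time of the walker, is a Markov chain. If its law has density $\rho$ with respect to the original law, then one step later the density is

$$
\Pi\rho=U^{-1}\big(\rho-\Lambda(p\rho)\big).
$$

The map $\Pi$ preserves positivity and averages, so it is a contraction on $L^1$. It is also bounded on $H$.

For $0<z<1$ consider the bounded multiplier $\beta_z=z\lambda/(e^{i\omega}-z)$. Since

$$
\mathrm{Re}\,\frac{z}{e^{i\omega}-z}+\frac12=\frac{1-z^2}{2|e^{i\omega}-z|^2}\ge0,
$$

the operator $w+\beta_z$ has real part at least $w_a-1>0$. So $(w+\beta_z)u_z=1$ has a solution with $\|u_z\|\le1/(w_a-1)$.

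Apply $U-z$ to this equation and put $\rho_z=wu_z$. We obtain $\rho_z=z\Pi\rho_z+1-z$, and hence

$$
\rho_z=(1-z)\sum_{n\ge0}z^n\Pi^n1\ge0,\qquad\langle\rho_z\rangle=1 .
$$

A weak limit point in $H$ as $z\to1$ is a probability density $\rho$ with $\Pi\rho=\rho$.

All $2d+1$ moves of the walker have positive probability. The corresponding translations therefore carry the set $\{\rho>0\}$ into itself, up to null sets. They preserve measure and generate all translations, so ergodicity gives $\rho>0$ almost surely. By the same argument every invariant set of the chain is trivial.

The ergodic theorem, applied to $p$ along the walk, and bounded convergence now show that $J$ exists. With $u=p\rho$,

$$
J=\langle u\rangle,\qquad\langle wu\rangle=1,\qquad(U-1)(wu)+\Lambda u=0. \tag{2}
$$

### 3.2 An energy identity

Split $H$ into three spectral subspaces:

- the subspace $(k,\omega)=(0,0)$, which by ergodicity consists of the constants;
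- the static subspace $H_s$, where $\omega=0$ and $k\ne0$;
- the moving subspace $H_m$, where $\omega\ne0$.

Put $M=w-\Lambda/2$, so that $M\ge w_a-1>0$. Let $B$ be the self-adjoint multiplier

$$
b=-\tfrac12\lambda\cot(\omega/2)\quad(\omega\ne0),\qquad b=0\quad(\omega=0).
$$

On $H_s$, eqn. (2) says that $u$ has no component, because $\lambda>0$ there. On $H_m$ we divide by $e^{i\omega}-1$ and use $\lambda/(e^{i\omega}-1)=-\lambda/2+ib$. On the constants we use $\langle Mu\rangle=1$. It follows that $u$ is in the domain of $B$ and

$$
(M+iB)u=1+s,\qquad s\in H_s,\quad u\perp H_s .
$$

Taking the real part of the scalar product with $u$ gives

$$
J=(u,Mu). \tag{3}
$$

Now put $f=u-J_0$ and

$$
g=1-J_0w=-J_0(w_c-w_a)(\chi-c).
$$

We have $M1=w$, $(1,Mu)=1$ and $\langle w\rangle=1/J_0$. Therefore

$$
(M+iB)f=g+s,\qquad f\perp H_s,\qquad J-J_0=(f,Mf)=(f,g). \tag{4}
$$

### 3.3 Bounds from the structure factor

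Define the multipliers

$$
m_a=w_a-\lambda/2,\qquad m_c=w_c-\lambda/2,\qquad Z=m_am_c+b^2 .
$$

**Result 1.** *For every medium, in every dimension,*

$$
\int_{\omega\ne0}\frac{m_a}{Z}\,dS\;\le\;\frac{J-J_0}{J_0^2(w_c-w_a)^2}\;\le\;\int_{\omega\ne0}\frac{m_c}{Z}\,dS . \tag{5}
$$

*In particular,*

$$
J-J_0\;\asymp\;I:=\int_{\omega\ne0}\frac{\Omega^2}{\Omega^2+\lambda^2}\,dS . \tag{6}
$$

*Proof.* As quadratic forms, $m_a\le M\le m_c$, and so $M^{-1}\le m_a^{-1}$. Write $\|v\|_*^2=(v,M^{-1}v)$. By (4) and the Schwarz inequality,

$$
|(f,v)|^2\le(J-J_0)\,\|v\|_*^2\qquad(v\in H). \tag{7}
$$

Let $g'$ be the component of $g$ in $H_m$, and put $E_i=(g',m_iZ^{-1}g')$ for $i=a,c$. We must show that $E_a\le J-J_0\le E_c$. The test functions used below lie in $H_m$. They are in the domain of $B$ because $b/Z$ and $b^2/Z$ are bounded.

For the lower bound take $h=m_aZ^{-1}g'$. By (4),

$$
E_a=(g+s,h)=\big(f,(M-iB)h\big).
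$$

Since $(h,iBh)$ is imaginary,

$$
\|(M-iB)h\|_*^2=(h,Mh)+(Bh,M^{-1}Bh)\le\big(h,(m_c+b^2/m_a)h\big)=E_a .
$$

Eqn. (7) gives $E_a\le J-J_0$.

For the upper bound take $h=m_cZ^{-1}g'$ and $y=-ibZ^{-1}g'$, so that $g'=m_ah+iBy$. The product $(g+s,y)=(g',y)$ is imaginary. Hence (4) gives

$$
\mathrm{Re}(f,iBy)=-\mathrm{Re}(iBf,y)=\mathrm{Re}(f,My).
$$

Also $(f,g)=(f,g')$, because $f\perp H_s$ and $\langle g\rangle=0$. Thus

$$
J-J_0=\mathrm{Re}(f,\;m_ah+My).
$$

The product $(m_ah,y)$ is imaginary as well, so

$$
\|m_ah+My\|_*^2=\|m_ah\|_*^2+(y,My)\le(h,m_ah)+(y,m_cy)=E_c .
$$

Eqn. (7) gives $J-J_0\le E_c$, which proves (5).

Finally, $m_a$ and $m_c$ lie in $[w_a-1,w_c]$, and $b^2=\lambda^2/\Omega^2-\lambda^2/4$. Hence $Z\asymp1+\lambda^2/\Omega^2$, and (6) follows. ∎

Eqn. (5) holds at any contrast, and the ratio of its two bounds tends to one as $p_c\to p_a$. Eqn. (6) says that a fluctuation of the phases helps the carrier to the extent that it changes before the carrier diffuses across its wavelength.

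## 4 Results and discussion

### 4.1 Limits at given crystallinity

**Result 2.** *For every medium, in every dimension,*

$$
J_0\;\le\;J\;\le\;J_1+\phi\,\frac{(p_a-p_c)^2}{2(2-p_a-p_c)},\qquad\phi\le2\min(c,1-c). \tag{8}
$$

*The lower bound is attained exactly when $\nu=0$. The upper bound is best possible for every $c$ and every $\phi$ in the stated range.*

*Proof.* The lower bound and its equality case follow from (6), since $\nu=\int\Omega^2dS$. The bound on $\phi$ holds because an unlike pair contains one site of each phase.

By (2) and (3), $J=2\langle u\rangle-(u,Mu)$. Denote values at the neighbour $e$ by primes. Stationarity gives

$$
J=\frac1{2d}\sum_e\Big\langle u+u'-\tfrac12\big[(w-\tfrac12)u^2+(w'-\tfrac12)u'^2+uu'\big]\Big\rangle .
$$

The quadratic form in square brackets is positive definite, since $w,w'>1$. The maximum of the whole expression inside the average, over real $u,u'$, is

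$$
j(p,p')=\frac{p+p'-2pp'}{2-p-p'}=\frac{p+p'}2+\frac{(p-p')^2}{2(2-p-p')} .
$$

Averaging gives the upper bound.

For optimality, divide time into independent epochs of $n$ steps. An epoch is of one of three kinds:

- with probability $c-\phi/2$, the whole lattice is crystalline;
- with probability $1-c-\phi/2$, it is amorphous;
- with probability $\phi$, the phase is fixed by the parity of $x_1+\dots+x_d+t$, the crystalline parity being chosen by a fair coin.

This medium has the prescribed $c$ and $\phi$. In an epoch of the third kind, the phase under the walker changes exactly when it fails to jump. That phase is a two-state chain with stationary weights proportional to $1/(1-p_a)$ and $1/(1-p_c)$. The mean number of jumps in the epoch is therefore $n\,j(p_a,p_c)+O(1)$. Averaging over the three kinds, $J$ tends to the upper bound as $n\to\infty$. ∎

The values used for PEO in [1] are $p_a=0.999$ and $p_c=0.1$. At $c=1/2$, the optimal bounds on $J$ are then $0.182$ and $0.998$, while independent renewal at every step gives $J_1=0.550$. So $J_1$, the maximum in the renewal model of [2], is not the maximum over all media. The excess comes from synchronisation with the discrete time step. It is $O(1/\ell)$ for grain size $\ell$, where $\phi=2c(1-c)/\ell$.

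### 4.2 Limits at given flip rate

**Result 3.** *Let $d\le3$, let $\ell\ge1$ be an integer, and let $0<\nu\le2c(1-c)$. Among all media with crystallinity $c$, grain size $\ell$ and flip rate $\nu$,*

$$
\inf\,(J-J_0)\asymp\nu,\qquad\sup\,(J-J_0)\asymp\big[\min(1,\nu\ell^2)\big]^{2d/(d+4)} . \tag{9}
$$

*The constants do not depend on $\nu$ or $\ell$.*

Here $2c(1-c)$ is the flip rate of the algorithm in [1]. By (6), it suffices to prove (9) for $I$. We do this in three steps.

**(a) The smallest gain.** Since $\Omega^2+\lambda^2\le8$, every medium has $I\ge\nu/8$.

For a matching example, give each grain an independent permanent phase. At each time, independently with probability $\epsilon$, let it show a freshly drawn phase instead. The covariance at any nonzero time lag is $(1-\epsilon)^2$ times the equal-time covariance. Hence

$$
\nu=2c(1-c)\big[1-(1-\epsilon)^2\big],
$$

and the mass of $S$ on $\{\omega\ne0\}$ is $\nu/2$. So $I\le\nu/2$. Varying $\epsilon$ gives every $\nu$ in the stated range.

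**(b) An upper bound for all media.** Always $I\le c(1-c)$, so we may assume $\nu\ell^2\le1$. Consider the change over $n$ steps of the composition smoothed on the diffusion length $\sqrt n$,

$$
Y_n=(1-\Lambda/2)^n(U^n-1)\chi=\sum_xq_n(x)\,[\chi(x,n)-\chi(x,0)].
$$

Here $q_n$ is the $n$-step distribution of a simple random walk that pauses with probability $1/2$. It satisfies

$$
q_n(x)\le(2\pi)^{-d}\int(1-\lambda/2)^n\,dk\lesssim n^{-d/2}.
$$

We first show that

$$
I\le\frac{\pi^2}4\,\nu+4\pi^2\sum_{n=1,2,4,8,\dots}\langle Y_n^2\rangle . \tag{10}
$$

For $\omega\ne0$ put $\mu=\max(|\omega|,\lambda)$. The integrand of $I$ is at most $\omega^2/\mu^2$. If $\mu>1$, this is at most $\pi^2\Omega^2/4$. If $\mu\le1$, choose a power of two $n$ with $1/2<n\mu\le1$. Then $(1-\lambda/2)^n\ge1/2$ and $|e^{in\omega}-1|\ge|\omega|/(\pi\mu)$, so

$$
\omega^2/\mu^2\le4\pi^2(1-\lambda/2)^{2n}\,|e^{in\omega}-1|^2 .
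$$

Integration against $S$ gives (10).

We now estimate $Y_n$ in two ways. A site flips on average $n\nu$ times in $n$ steps, so

$$
\langle|Y_n|\rangle\le n\nu . \tag{11}
$$

On the other hand, $Y_n$ is the difference of two variables, each distributed as $\sum_xq_n(x)(\chi(x,0)-c)$. Given the grid, this is a sum of independent centred terms, one for each grain $G$. The term of $G$ is bounded by $q_n(G)=\sum_{x\in G}q_n(x)$, and

$$
\sum_Gq_n(G)^2\le\max_Gq_n(G)\lesssim\ell^dn^{-d/2}.
$$

Hoeffding's inequality [11] bounds the probability that the sum exceeds $y$ in absolute value by $2\exp[-y^2/(2\sum_G q_n(G)^2)]$. Integrating this tail and using the triangle inequality in $L^{10}$ gives

$$
\langle Y_n^{10}\rangle^{1/10}\lesssim(\ell^2/n)^{d/4}. \tag{12}
$$

Neither (11) nor (12) requires any knowledge of the dynamics beyond $\nu$.

Put $v=n/\ell^2$. Eqn. (12) alone gives $\langle Y_n^2\rangle\lesssim v^{-d/2}$. We also combine (11) and (12) through Hölder's inequality, $\langle Y_n^2\rangle\le\langle|Y_n|\rangle^{8/9}\langle Y_n^{10}\rangle^{1/9}$. Together these give

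$$
\langle Y_n^2\rangle\lesssim\min\Big\{v^{-d/2},\;(\nu\ell^2)^{8/9}\,v^{(16-5d)/18}\Big\}.
$$

For $d\le3$ the second exponent of $v$ is positive. The two expressions are equal at $v_*=(\nu\ell^2)^{-4/(d+4)}$. The sum in (10) is therefore dominated by geometric series on both sides of $v_*$, and

$$
I\lesssim\nu+v_*^{-d/2}\lesssim(\nu\ell^2)^{2d/(d+4)} .
$$

**(c) A medium that attains the bound.** Group the grains into cubic boxes of $N=L^d$ grains, on a uniformly placed grid of spacing $L\ell$. The boxes evolve independently. At each step a box is updated with probability $\gamma$, as follows.

1. Let $N_c$ be its number of crystalline grains. Draw an independent number $N_c'$ from the binomial law with parameters $(N,c)$.
2. If $N_c'>N_c$, crystallise $N_c'-N_c$ uniformly chosen amorphous grains. If $N_c'<N_c$, melt $N_c-N_c'$ uniformly chosen crystalline grains.

An update turns a uniform subset of size $N_c$ into a uniform subset of size $N_c'$. It thus preserves the law in which the grains are independent. We run the chain in this stationary law, so the medium has grain size $\ell$. Its flip rate is

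$$
\nu=\gamma\kappa_L,\qquad\kappa_L=\frac{\langle|N_c-N_c'|\rangle}{N}\asymp L^{-d/2},\qquad\kappa_1=2c(1-c).
$$

The estimate for $\kappa_L$ follows from Hölder's inequality, because $N_c-N_c'$ has second moment $2Nc(1-c)$ and fourth moment $O(N^2)$.

Write $\chi-c=\psi+\zeta$, where $\psi=N_c/N-c$ is constant on each box and $\zeta$ sums to zero on each box. Given the grid, the process is symmetric under permutations of the grains within a box, and different boxes are independent. Hence $\psi$ and $\zeta$ are uncorrelated at all positions and times. It follows that $S\ge S_\psi$, where $S_\psi$ is the structure factor of $\psi$.

The covariance of $\psi$ is

$$
\frac{c(1-c)}{N}\,(1-\gamma)^{|t|}\prod_{i=1}^d\Big(1-\frac{|x_i|}{L\ell}\Big)_+ .
$$

So $S_\psi$ has density $c(1-c)/N$ times

$$
\frac{1-(1-\gamma)^2}{2\pi[\gamma^2+(1-\gamma)\Omega^2]}\;\prod_{i=1}^d\frac{\sin^2(L\ell k_i/2)}{2\pi L\ell\,\sin^2(k_i/2)} .
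$$

The first factor gives weight at least $1/(5\pi)$ to $\gamma\le|\omega|\le2\gamma$. Each remaining factor gives weight at least $4/\pi^2$ to $|k_i|\le\pi/(L\ell)$. In this region $\Omega\ge2\gamma/\pi$ and $\lambda\le\pi^2/[2(L\ell)^2]$. Consequently

$$
I\gtrsim L^{-d}\qquad\text{whenever}\quad\gamma\gtrsim(L\ell)^{-2}. \tag{13}
$$

It remains to match the prescribed flip rate. Put

$$
\nu_L=\kappa_L(L\ell)^{-2}\asymp\ell^{-2}L^{-(d+4)/2}.
$$

If $\nu\le\nu_1$, take the largest $L$ with $\nu_L\ge\nu$, and set $\gamma=\nu/\kappa_L\le1$. Then $\nu_{L+1}<\nu\le\nu_L$, so $\nu\asymp\nu_L$ and $\gamma\asymp(L\ell)^{-2}$. Eqn. (13) gives

$$
I\gtrsim L^{-d}\asymp(\nu\ell^2)^{2d/(d+4)} .
$$

If $\nu>\nu_1$, take $L=1$ and $\gamma=\nu/\kappa_1\in(\ell^{-2},1]$. Then (13) gives $I\gtrsim1$. This proves Result 3, and with it eqn. (1). ∎

The construction explains the exponent. The composition of a box fluctuates by $L^{-d/2}$. Renewing this fluctuation once per crossing time $(L\ell)^2$ needs a flip rate of only $L^{-d/2}(L\ell)^{-2}$, and it yields a gain $L^{-d}$. Step (b) shows that no other use of the flips does better by more than a constant factor.

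Step (b) also applies to any pattern whose parts at distance greater than $\ell$ are independent, such as overlapping spherulites of bounded size with Poisson centres. To obtain (12), split the cubes of side $\ell$ into $2^d$ classes of mutually independent cubes.

### 4.3 Comparison with the renewal model

In the model of [2], $\ell=1$ and the whole lattice is redrawn every $\tau_r$ steps. With a uniformly placed clock, the covariance is $c(1-c)\,\delta_{x,0}\,(1-|t|/\tau_r)_+$, and $\nu=2c(1-c)/\tau_r$.

Define $\alpha$ by $2\sinh(\alpha/2)=\lambda$, so that $\alpha\asymp\lambda$. The function $1/(\Omega^2+\lambda^2)$ of $\omega$ has Fourier coefficients $e^{-\alpha|t|}/(2\sinh\alpha)$. The frequency integral in (6) can then be done exactly:

$$
I=c(1-c)\int\frac{dk}{(2\pi)^d}\,\frac{1-e^{-\alpha\tau_r}}{\tau_r\sinh\alpha}\;\asymp\;\int\min\Big(1,\frac1{\tau_r|k|^2}\Big)\,dk .
$$

The resulting orders are listed in Table 1. They agree with the $t^{-d/2}$ long-time tails familiar from static disorder [12]. In two dimensions $J-J_0\asymp(\ln\tau_r)/\tau_r$ for large $\tau_r$. The empirical formula of [2] gives a correction proportional to $1/\tau_r$, and so misses the logarithm.

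In each of the dimensions $1$, $2$ and $3$, cooperative rearrangement exceeds the renewal rule by a power of $1/\nu$. This happens although the two media have the same instantaneous structure and the same flip rate. A renewal time therefore does not determine even the order of the conductivity gain. By eqn. (6), the dynamic structure factor does.

Some limitations remain. The crystallinity at each salt fraction is still an experimental input, and we have assumed the Nernst-Einstein relation. The constants in (9) are not optimised, and they deteriorate as $p_a\to1$ or $p_c\to0$. The extremal media show what the model permits, and we do not claim that PEO realises them. A natural next step is to let the ions interact with each other and with the chains.

## References

1. A.J. Bhattacharyya, T.R. Middya and S. Tarafdar, *A computer simulation study of ionic conductivity in polymer electrolytes*, Pramana J. Phys. **50** (1998).
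2. A.J. Bhattacharyya and S. Tarafdar, *Diffusion on a rearranging lattice*, arXiv:cond-mat/9805143.
3. S.D. Druger, A. Nitzan and M.A. Ratner, J. Chem. Phys. **79**, 3133 (1983).
4. A.K. Harrison and R. Zwanzig, Phys. Rev. A **32**, 1072 (1985).
5. J. Zuo and Y. Peres, *Sharp diffusivity bounds for random walk on dynamical percolation in high dimensions*, arXiv:2612.47879.
6. J.-D. Deuschel, X. Guo and A.F. Ramírez, *Quenched invariance principle for random walk in time-dependent balanced random environment*, arXiv:1503.01964.
7. M. Biskup, *An invariance principle for one-dimensional random walks among dynamical random conductances*, arXiv:1809.05401.
8. S.M. Kozlov, Russian Math. Surveys **40**(2), 73 (1985).
9. A.V. Cherkaev and L.V. Gibiansky, J. Math. Phys. **35**, 127 (1994).
10. A. Fannjiang and G. Papanicolaou, SIAM J. Appl. Math. **54**, 333 (1994).
11. W. Hoeffding, J. Amer. Statist. Assoc. **58**, 13 (1963).
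12. J.W. Haus and K.W. Kehr, Phys. Rep. **150**, 263 (1987).

**Table 1: Order of the relative gain $D/D_0-1$ at small flip rate $\nu$, for randomly distributed sites ($\ell=1$).**

| Rearrangement | $d=1$ | $d=2$ | $d=3$ |
|---|---|---|---|
| Least favourable | $\nu$ | $\nu$ | $\nu$ |
| Renewal rule of [2] | $\nu^{1/2}$ | $\nu\ln(1/\nu)$ | $\nu$ |
| Most favourable | $\nu^{2/5}$ | $\nu^{2/3}$ | $\nu^{6/7}$ |
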